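\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 4.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\title[Signed unimodular triangulations]{Signed unimodular triangulations by short vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B20; Secondary 52C07, 14M25}

\begin{document}

\begin{abstract}
A rational cone has a unimodular cover by vectors whose length is linear in the dimension, whereas the published bounds for unimodular triangulations grow with the index of the cone. We study what happens when the face-to-face structure of a triangulation is kept, but its cones may fold over and are counted with signs.

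We prove that every rational $d$-cone has such a signed unimodular triangulation by vectors of length $d^{O(\log^2 d)}$, whatever its index. The direct analysis of the classical reductions of Ash--Rudolph and Barvinok gives only an exponential bound. We do not know how to remove the signs.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Knudsen, Mumford and Waterman \cite{KKMS}, some dilation $cP$ of any lattice polytope $P$ has a unimodular triangulation. Haase, Paffenholz, Piechnik and Santos \cite{HPPS} proved a doubly exponential bound for $c$. They asked whether a singly exponential bound is possible, and whether the volume of $P$ can be eliminated from it.

Near a vertex of $P$, this asks for a unimodular triangulation of a cone by short vectors. A triangulation has to meet two demands: its cones must fit together along their faces, and they must not overlap. If both demands are dropped, vectors of length linear in the dimension suffice \cite{OW}. In this paper we keep the first demand and replace the second by cancellation of signs. We show that the necessary length is then at most quasi-polynomial.

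Section~\ref{sec:methods} describes the two tools we need, signed stellar subdivisions and box points with prescribed small coordinates. Section~\ref{sec:examples} has three examples, including a linear lower bound. Section~\ref{sec:main} proves the following result and draws some consequences. Throughout, $d\ge2$, the symbol $\lg$ denotes the logarithm in base two, and $\|\cdot\|$ is an arbitrary norm on $\R^d$.

\begin{mainthm}
Every rational $d$-cone generated by lattice vectors of norm at most one has a signed unimodular triangulation whose generators have norm at most $d^{O(\lg^2 d)}$.

More precisely, let $\Sigma$ be a marked fan whose generators have norm at most one and whose cones have index at most $D$, where $D\ge2$. Put $n=\min\{\lg D,\ d\lg(2d)\}$. Then $\Sigma$ has a signed unimodular refinement whose generators have norm at most
\[
d\,(n+1)^{(\lg n+1)(\lg n+4)/2},
\]
and in which each maximal cone of $\Sigma$ is replaced by at most $d^{\,1+n+d\ln\lg D}$ cones.
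\end{mainthm}

\subsection{What?}\label{sec:what}

A \emph{marked fan} is a finite simplicial fan $\Sigma$ in $\R^d$ whose maximal cones are $d$-dimensional, together with a nonzero vector of $\Z^d$ on each ray. These vectors are the \emph{generators}. They need not be primitive. Every rational $d$-cone is the support of a marked fan whose generators are taken from any given finite set of lattice vectors generating the cone.

We need to allow fans that overlap themselves, so we separate the combinatorics from the geometry.

\begin{definition}
A \emph{folded fan} consists of
\begin{enumerate}
\item a finite simplicial complex $K$ whose maximal simplices have $d$ vertices,
\item a vector $v_i\in\Z^d$ for each vertex $i$ of $K$, such that the vectors of each simplex are linearly independent, and
\item a sign $\varepsilon(\sigma)=\pm1$ for each maximal simplex $\sigma$.
\end{enumerate}
We write $\cone(\sigma)$ for the cone spanned by $\{v_i:i\in\sigma\}$. The \emph{index} $\ind(\sigma)$ of a maximal simplex is the absolute value of the determinant of its vectors. The folded fan is \emph{unimodular} if all indices are one.
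\end{definition}

A marked fan is a folded fan with all signs positive. Folded fans are close relatives of the multi-fans of Hattori and Masuda \cite{HM}.

\begin{definition}\label{def:move}
Let $\tau$ be a simplex of a folded fan, and let
\[
w=\sum_{i\in\tau}\alpha_iv_i\in\Z^d,
\]
where all $\alpha_i$ are nonzero and at least one is positive. The \emph{signed stellar subdivision} at $w$ adds a new vertex with vector $w$. It replaces each maximal simplex $\sigma\supseteq\tau$ by its \emph{children} $\sigma_i$, $i\in\tau$, where $\sigma_i$ has the new vertex in place of $i$. The sign of $\sigma_i$ is $\varepsilon(\sigma)\sign(\alpha_i)$.

A \emph{signed refinement} of a marked fan is the result of finitely many such steps. A \emph{signed triangulation} of a cone is a signed refinement of a marked fan supported on that cone.
\end{definition}

If all coefficients in all steps are positive, this is an ordinary iterated stellar subdivision. In general the cones of a signed triangulation may overlap and may leave the given cone. They still match along their faces, and they cover a generic point of the cone exactly once when counted with signs (Proposition~\ref{prop:signed}).

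\subsection{Why? Who?}\label{sec:why}

\subsubsection{Dilations}
Suppose that $cP$ has a unimodular triangulation, and use the norm with unit ball $P-P$. The simplices at a vertex triangulate the tangent cone with generators of norm at most $c$. So any lower bound for the length of generators is a lower bound for $c$.

Upper bounds for triangulations of simplicial cones were given by Bruns and von Thaden \cite{BvT}, and von Thaden \cite{vT} found one that is polynomial in the dimension and the index. For polytopes, Liu \cite{Liu} showed that all sufficiently large dilations work. These bounds depend on the index or on the polytope. For unimodular covers, Bruns and Gubeladze \cite{BG} found a bound depending on the dimension alone, and Oertel and Wengiel \cite{OW} reduced it to $2d$.

Between covers and triangulations, the hierarchy in \cite[\S1.2]{HPPS} lists a homological property, the existence of a unimodular binary cover. Signed triangulations are in the same spirit, with the important difference that their cones may stick out.

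\subsubsection{Counting lattice points}
Barvinok's algorithm \cite{Barvinok} writes a cone as a signed sum of unimodular cones. The generators of those cones are the exponents in the denominators of the resulting generating function.

\subsubsection{Modular symbols}
Ash and Rudolph \cite{AR} proved that the Steinberg module of $\Q^d$ is generated by the symbols of bases of $\Z^d$. Their proof uses the same kind of reduction step.

\subsection{What is new?}

The reduction step in Definition~\ref{def:move} is that of \cite{AR,Barvinok}. So is the use of Minkowski's theorem while the index is large. It shows that the vectors do not grow until the index has dropped to about $d^d$.

The difficulty lies in the remaining steps. There can be about $d\lg d$ of them in a row, and each new vector is a combination of earlier ones. Estimating this recursion directly, as in the halving step of \cite{BvT}, gives an exponential bound (Remark~\ref{rem:naive}).

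Our contribution is a rule for choosing the new vectors. A cone of index $2^t$ has enough box points to make about $t/\lg t$ chosen coefficients very small, and we choose the coefficients of its youngest generators. The length can then grow only $O(\lg^2d)$ times, each time by a polynomial factor. Treating the cones in order of decreasing index makes the rule compatible with the face structure.

\subsection{What is not here}

Theorem~\ref{thm:main} falls short of the questions in \cite{HPPS} that motivate it. It does not produce triangulations in the usual sense, nor binary covers, and it gives no new bound for the dilation factor of a polytope. It says nothing about smooth polytopes. Example~\ref{ex:hollow} shows where our method needs negative coefficients.

\subsection{What is left?}

\begin{enumerate}
\item Do signed triangulations exist with generators of polynomial, or even linear, length? Example~\ref{ex:lower} shows that linear would be optimal.
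\item Can all cones be kept inside the given cone? This would yield binary covers by short vectors.
\item Can the signs be removed at a quasi-polynomial cost?
\end{enumerate}

\section{Methods}\label{sec:methods}

\subsection{Signed stellar subdivisions}

In the notation of Definition~\ref{def:move}, multilinearity of the determinant gives
\begin{equation}\label{eq:index}
\ind(\sigma_i)=|\alpha_i|\,\ind(\sigma).
\end{equation}
In particular, a signed stellar subdivision of a folded fan is again a folded fan. The next identity is well known \cite{Barvinok}. We include the proof to explain the positivity condition in the definition. We write $\one_A$ for the indicator function of a set $A$.

\begin{lemma}\label{lem:identity}
Outside finitely many linear hyperplanes,
\[
\one_{\cone(\sigma)}=\sum_{i\in\tau}\sign(\alpha_i)\,\one_{\cone(\sigma_i)} .
\]
\end{lemma}

\begin{proof}
Put $\alpha_j=0$ for $j\in\sigma\setminus\tau$. Let $x=\sum_{j\in\sigma}x_jv_j$ lie on none of the hyperplanes spanned by $d-1$ of the vectors $w$ and $v_j$, $j\in\sigma$. For every real $s$,
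\[
x=sw+\sum_{j\in\sigma}(x_j-s\alpha_j)v_j .
\]
The set $J$ of values $s$ for which all $d+1$ coefficients are nonnegative is a closed interval, possibly empty. It is bounded because some $\alpha_i$ is positive. By the choice of $x$, no two coefficients vanish for the same $s$. So $J$ is empty or has two distinct endpoints, and exactly one coefficient vanishes at each.

We have $x\in\cone(\sigma)$ exactly when $0$ is the left endpoint of $J$. For $i\in\tau$, we have $x\in\cone(\sigma_i)$ exactly when $x_i/\alpha_i\in J$. In that case $x_i/\alpha_i$ is the right endpoint if $\alpha_i>0$ and the left endpoint if $\alpha_i<0$. The identity says that $J$ has as many left endpoints as right ones.
\end{proof}

\begin{proposition}\label{prop:signed}
Let $K$ be a signed refinement of a marked fan $\Sigma$ with support $|\Sigma|$. Then:
\begin{enumerate}
\item $K$ is an iterated stellar subdivision of the simplicial complex of $\Sigma$. The vectors of the subcomplex subdividing a cone of $\Sigma$ lie in the linear span of that cone.
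\item Two maximal simplices of $K$ with $d-1$ common vertices have the same sign if and only if their cones lie on opposite sides of the hyperplane spanned by the common vectors.
\item Outside finitely many linear hyperplanes,
\[
\one_{|\Sigma|}=\sum_\sigma\varepsilon(\sigma)\,\one_{\cone(\sigma)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows by induction, since $w$ lies in the span of the vectors of $\tau$. Part (3) follows by induction from Lemma~\ref{lem:identity}.

For (2), orient each maximal simplex of $\Sigma$ so that its determinant is positive. These orientations are coherent and pass to stellar subdivisions: an oriented simplex $\sigma$ orients $\sigma_i$ by putting the new vertex in the position of $i$. This multiplies the determinant by $\alpha_i$. Hence $\varepsilon(\sigma)$ is always the sign of the determinant of the oriented simplex $\sigma$. Adjacent simplices induce opposite orientations on their common facet, and (2) follows.
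\end{proof}

\subsection{Box points with small coordinates}

Let $v_1,\dots,v_d\in\Z^d$ be linearly independent, and let $m\ge2$ be their index. Write each lattice vector as $w=\sum\alpha_iv_i$. Reducing the $\alpha_i$ modulo one identifies $\Z^d/\sum\Z v_i$ with a subgroup $G$ of order $m$ in $(\R/\Z)^d$. Following \cite{HPPS}, we call its elements \emph{box points}.

\begin{lemma}\label{lem:box}
\leavevmode
\begin{enumerate}
\item There is a nonzero $w\in\Z^d$ with $|\alpha_i|\le m^{-1/d}$ for all $i$.
\item Let $I\subseteq\{1,\dots,d\}$, and let $q\ge2$ be an integer with $q^{|I|}<m$. There is a nonzero $w\in\Z^d$ with $|\alpha_i|\le1/2$ for all $i$ and $|\alpha_i|<1/q$ for $i\in I$.
\end{enumerate}
In both cases we may assume that some $\alpha_i$ is positive.
\end{lemma}

\begin{proof}
In the coordinates $\alpha_i$ the lattice has covolume $1/m$, so (1) is Minkowski's convex body theorem.

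For (2), split $(\R/\Z)^I$ into $q^{|I|}$ half-open cubes of side $1/q$. Two distinct elements of $G$ project to the same cube. Their difference is a nonzero box point, and we represent it with all coordinates in $[-1/2,1/2]$.

For the last assertion, replace $w$ by $-w$ if necessary.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $v_1=(1,0)$ and $v_2=(1,q)$ with $q\ge2$. A unimodular triangulation of $\cone(v_1,v_2)$ must use all vectors $(1,j)$, $0\le j\le q$. A single signed step at $w=(v_2-v_1)/q=(0,1)$ gives the signed unimodular triangulation
\[
\cone(v_1,w)-\cone(w,v_2).
\]
\end{example}

In the next two examples it is convenient to fix the cone and change the lattice. The cone is the positive orthant, marked by the unit vectors, and the norm is the $\ell_1$-norm.

\begin{example}\label{ex:lower}
Take the lattice $\Z^d+\Z\cdot(\tfrac12,\dots,\tfrac12)$. Every basis contains a vector outside $\Z^d$, and such a vector has norm at least $d/2$. So no bound in Theorem~\ref{thm:main} can be smaller than $d/2$, even for index two.
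\end{example}

\begin{example}\label{ex:hollow}
Let $d=2r$ and $q\ge2$, and take the lattice $\Z^d+\Z w$ with
\[
w=\tfrac1q(1,-1,1,-1,\dots,1,-1).
\]
The index is $q$, and $w$ has norm $d/q$. However, every lattice vector in the orthant that is not in $\Z^d$ has norm at least $r$. Thus Lemma~\ref{lem:box} has no analogue with nonnegative coefficients, however large the index is.
\end{example}

\section{Short signed triangulations}\label{sec:main}

\begin{theorem}\label{thm:main}
Every rational $d$-cone generated by lattice vectors of norm at most one has a signed unimodular triangulation whose generators have norm at most $d^{O(\lg^2 d)}$.

More precisely, let $\Sigma$ be a marked fan whose generators have norm at most one and whose cones have index at most $D$, where $D\ge2$. Put $n=\min\{\lg D,\ d\lg(2d)\}$. Then $\Sigma$ has a signed unimodular refinement whose generators have norm at most
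\[
d\,(n+1)^{(\lg n+1)(\lg n+4)/2},
\]
and in which each maximal cone of $\Sigma$ is replaced by at most $d^{\,1+n+d\ln\lg D}$ cones.
\end{theorem}

Since $n\le d\lg(2d)$, the first statement follows from the second. We prove the second in Sections~\ref{sec:rule}--\ref{sec:growth}.

\subsection{The rule}\label{sec:rule}

As long as the current folded fan is not unimodular, choose a maximal simplex $\sigma$ of the largest index $m$. We select a nonzero lattice vector $w=\sum_{i\in\sigma}\alpha_iv_i$ with a positive coefficient. Then we perform the signed stellar subdivision at $w$, with $\tau=\{i:\alpha_i\neq0\}$. There are two kinds of steps.

\smallskip
\noindent\emph{Early steps: $m>(2d)^d$.} Take $w$ from Lemma~\ref{lem:box}(1). Then $|\alpha_i|\le m^{-1/d}<1/(2d)$ for all $i$.

\smallskip
\noindent\emph{Late steps: $m\le(2d)^d$.} Call $t=\lg m$ the \emph{level} of the step and of the vertex it creates. A vertex is \emph{new} if it was created in a late step, and \emph{old} otherwise. Put
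\begin{equation}\label{eq:k}
k=\left\lceil\frac{t}{\lg(2t)}\right\rceil-1 .
\end{equation}
Let $I$ consist of the $k$ most recently created new vertices of $\sigma$, or of all its new vertices if there are fewer than $k$. Take $w$ with
\begin{equation}\label{eq:late}
|\alpha_i|\le\frac12\quad\text{for all }i\in\sigma,
\qquad\qquad
\sum_{i\in I}|\alpha_i|\le\frac12 .
\end{equation}

Such a vector exists by Lemma~\ref{lem:box}(2). If $k=0$, then $I$ is empty and any $q\ge2$ will do. If $k\ge1$, take $q=2k$. Since $t\ge1$, we have $k<t/\lg(2t)\le t$, and hence
\[
(2k)^{|I|}\le(2t)^k<2^t=m .
\]

\smallskip
In both kinds of steps all $|\alpha_i|$ are at most $1/2$. By \eqref{eq:index}, every simplex that is subdivided, whether it is $\sigma$ or one of its neighbors, is replaced by children of at most half its index. So the process ends with a unimodular folded fan. Moreover, the largest index never increases. All early steps therefore precede all late steps, and during the late steps every index is at most $2^n$. In particular, all levels lie in $[1,n]$.

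\begin{lemma}\label{lem:early}
Every old vertex has a vector of norm at most one. Each maximal cone of $\Sigma$ is replaced by at most $d^{\,1+n+d\ln\lg D}$ cones.
\end{lemma}

\begin{proof}
In an early step $\sum|\alpha_i|<1/2$, so the first claim follows by induction.

For the second claim, follow a chain of successive children, starting from a maximal cone of $\Sigma$. Suppose a simplex of index $m'$ is subdivided in an early step. Then $m'\le m$, so its children have index at most $m'm^{-1/d}\le(m')^{1-1/d}$. After $r$ early steps in the chain, the index $m'$ therefore satisfies $\lg m'\le e^{-r/d}\lg D$. A simplex can be subdivided only if $\lg m'\ge1$. So the chain contains at most $1+d\ln\lg D$ early steps.

The chain contains at most $n$ late steps, since each at least halves the index. Finally, a simplex has at most $d$ children.
\end{proof}

\subsection{The age of a generator}

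A simplex can acquire a new vertex that was chosen for the benefit of a neighbor. The next lemma shows that this does no harm. It is the reason for always treating the largest index first.

\begin{lemma}\label{lem:age}
Let $\sigma$ be a maximal simplex of index $2^t$ at any stage of the process. List its new vertices as $u_1,u_2,\dots$, from the most recent to the oldest. Then $u_j$ has level at least $t+j$. In particular, $\sigma$ has at most $n$ new vertices.
\end{lemma}

\begin{proof}
Consider the chain of ancestors of $\sigma$. Each step in the chain introduces one vertex and at least halves the index. The vertices $u_j,u_{j-1},\dots,u_1$ were introduced, in this order, in $j$ different steps of the chain. So the ancestor that was subdivided when $u_j$ was created had index at least $2^{t+j}$.

The level of $u_j$ is the logarithm of the largest index present at that moment, so it is at least $t+j$. The last claim holds because levels are at most $n$ and $t\ge0$.
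\end{proof}

\subsection{The growth of the vectors}\label{sec:growth}

For $t\ge1$ put
\[
g(t)=t+\frac{t}{\lg(2t)} .
\]
The function $g$ is increasing, since
\[
g'(t)=1+\frac1{\lg(2t)}-\frac{1}{\ln2\cdot\lg^2(2t)}\ \ge\ 1-\frac{1/\ln 2-1}{\lg(2t)}\ >\ 0 .
\]
Let $s(t)$ be the smallest integer $s\ge0$ such that the $s$-th iterate $g^s(t)$ exceeds $n$, and define
\[
L(t)=d\,(n+1)^{s(t)} .
\]
Then $L$ is nonincreasing and at least $d$. For $t\le n$ we have
\begin{equation}\label{eq:L}
L(t)=(n+1)\,L(g(t)).
\end{equation}

\begin{lemma}\label{lem:growth}
The vector of a new vertex of level $t$ has norm at most $L(t)$.
\end{lemma}

\begin{proof}
We use induction on the order of creation. Let $w=\sum_{i\in\sigma}\alpha_iv_i$ be chosen in a late step of level $t$, so that $\sigma$ has index $2^t$. We split the sum into three parts.
\begin{itemize}
\item The vertices in $I$ have level at least $t$ by Lemma~\ref{lem:age}, so their vectors have norm at most $L(t)$. By \eqref{eq:late}, they contribute at most $L(t)/2$ to $\|w\|$.
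\item The other new vertices of $\sigma$ are the $u_j$ with $j\ge k+1$. By Lemma~\ref{lem:age} and \eqref{eq:k}, their levels are at least $t+k+1\ge g(t)$, and there are at most $n$ of them. They contribute at most $n\,L(g(t))/2$.
\item The old vertices contribute at most $d/2\le L(g(t))/2$, by Lemma~\ref{lem:early}.
\end{itemize}
Adding up and using \eqref{eq:L}, we obtain
\[
\|w\|\le\frac{L(t)}2+\frac{n+1}{2}\,L(g(t))=L(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:early} and~\ref{lem:growth}, all generators have norm at most $L(1)=d(n+1)^{s(1)}$, and the number of cones is as claimed. It remains to bound $s(1)$.

Let $a\ge0$ be an integer. If $2^a\le t<2^{a+1}$, then $\lg(2t)<a+2$, so $g(t)-t>2^a/(a+2)$. Hence at most $a+2$ of the numbers $1,g(1),g^2(1),\dots$ lie in $[2^a,2^{a+1})$. The integer $s(1)$ counts how many of these numbers are at most $n$. With $A=\lfloor\lg n\rfloor$ we get
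\[
s(1)\le\sum_{a=0}^{A}(a+2)=\frac{(A+1)(A+4)}2\le\frac{(\lg n+1)(\lg n+4)}2 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:naive}
If only the first condition in \eqref{eq:late} is imposed, Lemma~\ref{lem:age} leads to the recursion
\[
L(t)=\frac12\Bigl(d+\sum_{j\ge1}L(t+j)\Bigr),
\]
where the sum runs over levels up to $n$. Its solution is of order $d(3/2)^n$ at $t=1$. The second condition replaces this exponential function of $n$ by a quasi-polynomial one.
\end{remark}

\subsection{Consequences}

Let $\kappa(d)=d^{O(\lg^2d)}$ be the bound of Theorem~\ref{thm:main} for $n=d\lg(2d)$. It is valid for every index and every norm.

The modular symbols $[v_1,\dots,v_d]$ of \cite{AR} vanish when the vectors are dependent. For every nonzero $w$ they satisfy
\[
[v_1,\dots,v_d]=\sum_{i=1}^d[v_1,\dots,v_{i-1},w,v_{i+1},\dots,v_d].
\]
Applying this relation at each step of the construction gives a quantitative form of the Ash--Rudolph theorem.

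\begin{corollary}
The modular symbol of any $d$ linearly independent lattice vectors of norm at most $R$ is a sum of symbols of bases of $\Z^d$ whose vectors have norm at most $\kappa(d)R$. \qed
\end{corollary}

For a lattice $d$-polytope $P$ we use the norm with unit ball $P-P$. All tangent cones of $P$ are generated by differences of vertices, and these have norm at most one.

\begin{corollary}
For every lattice $d$-polytope $P$,
\[
\sum_{p\in P\cap\Z^d}x^p=\sum_\sigma\varepsilon(\sigma)\,\frac{x^{a_\sigma}}{(1-x^{u_{\sigma,1}})\cdots(1-x^{u_{\sigma,d}})} ,
\]
where the sum on the right is finite, $\varepsilon(\sigma)=\pm1$, $a_\sigma\in\Z^d$, and each $(u_{\sigma,1},\dots,u_{\sigma,d})$ is a basis of $\Z^d$ contained in $\kappa(d)(P-P)$.
\end{corollary}

\begin{proof}
By Brion's theorem \cite{Brion}, the left side is the sum of the generating functions of the tangent cones at the vertices. Let $C$ be one of these cones, translated to the origin, and take the signed triangulation given by Theorem~\ref{thm:main}.

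To account for boundary points we use the usual half-open decomposition \cite{KV}. Fix a generic vector $y$ in the interior of $C$. For any $z\in\R^d$ and all sufficiently small $\delta>0$, the point $z+\delta y$ avoids the exceptional hyperplanes of Proposition~\ref{prop:signed}(3), and it lies in $C$ if and only if $z$ does. Hence, on all of $\R^d$,
\[
\one_C=\sum_\sigma\varepsilon(\sigma)\,\one_{C_\sigma},
\]
where $C_\sigma$ is the set of $z$ with $z+\delta y\in\cone(\sigma)$ for all small $\delta>0$.

The lattice points of $C_\sigma$ form a translate of the monoid generated by the vectors of $\sigma$. The translation vector is the sum of those vectors of $\sigma$ on which $y$ has a negative coefficient. Rational generating functions respect linear relations among indicator functions of rational polyhedra \cite{BP}, and the formula follows.
\end{proof}

\begin{corollary}
For every lattice $d$-polytope $P$, the function $\one_P$ agrees almost everywhere with a locally finite signed sum of indicator functions of unimodular simplices whose edge vectors lie in $d\,\kappa(d)(P-P)$.
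\end{corollary}

\begin{proof}
By the Brianchon--Gram identity \cite{BP}, $\one_P$ is a signed sum of the indicator functions of the tangent cones of $P$ along its nonempty faces. Each of these is a lattice translate of a rational $d$-cone generated by vectors of norm at most one, and we apply Theorem~\ref{thm:main} to it.

Now tile each resulting unimodular cone by translates of the parallelepiped spanned by its generators, and cut each parallelepiped into $d!$ unimodular simplices by ordering the coordinates. Up to sign, every edge vector of these simplices is a sum of at most $d$ generators.
\end{proof}

\end{document}
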